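\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\dm}{{\dot\mu}}
\newcommand{\dn}{{\dot\nu}}

\begin{document}

\begin{center}
{\LARGE\sc Multiple D$_p$-branes as multiple D$_{p+2k}$-branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
Matrix theory suggests that $mN$ D$_p$-branes describe $m$ D$_{p+2}$-branes at large $N$. For the DBI action this is known when derivatives and commutators of the field strength are neglected. We show that beyond this approximation it fails for the symmetrized trace, even when the non-commutativity parameter $\theta$ goes to zero. We then construct corrections to the DBI action for which it is exact. The corrected D$_p$-brane action on a fuzzy $2k$-plane equals the action of $m$ D$_{p+2k}$-branes for every $m$ and $k$, at finite $\theta$, and to all orders in derivatives and commutators. The terms that are unchanged by a constant shift of the field strength can be chosen freely. The construction also applies to non-BPS branes with any tachyon potential.

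\section{Introduction}

The transverse position of a stack of D$_p$-branes is given by matrices. When these do not commute, the stack can acquire the charge and the extension of a brane of higher dimension. Matrix theory relies on this effect, since it has to build the type IIA branes out of D$_0$-branes \cite{BFSS}. The simplest example is a pair of matrices with $[y_1,y_2]=i\theta$. It describes D$_p$-branes spread uniformly over a plane, or equivalently a D$_{p+2}$-brane with magnetic flux $1/\theta$ \cite{Ishibashi,Aoki,Seiberg}. The two descriptions should have the same effective action.

Ali-Akbari and Ganjali \cite{AG} tested this on the non-abelian Dirac-Born-Infeld (DBI) action \cite{Tseytlin,Myers} and its non-BPS version. They replaced commutators by Poisson brackets, took $\theta\to0$, and recovered a single D$_{p+2}$-brane. They also conjectured that $mN$ D$_p$-branes give $m$ D$_{p+2}$-branes.

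The question is tied to the equivalence of commutative and non-commutative gauge theories. Seiberg and Witten \cite{SW} argued for this equivalence from the world sheet and checked it for slowly varying abelian fields, where it determines the DBI action \cite{Wyllard}. Terashima \cite{Terashima} extended the check to the symmetrized trace, neglecting derivatives and commutators of $F$. He also found derivative terms that are consistent at their leading order, and left open the construction of an action for which no approximation is needed. Cornalba \cite{Cornalba} reduced the problem to algebraic equations, whose solutions begin with a term invariant under constant shifts of $F$, and solved them in two space-time dimensions. The superstring action itself was found through $\alpha'^4$ in \cite{KS}, and was recently constructed to all orders from disk amplitudes about the trivial vacuum \cite{Jejjala}. For that action the equivalence rests on the world-sheet argument. To our knowledge it has not been proved to all orders for any action in more than two dimensions.

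In this paper we first show that the conjecture of \cite{AG} is false for the symmetrized trace. We then construct, in any dimension and without using the world sheet, Lagrangians
\be\label{intro}
\cL=\Sym\sqrt{\det(1+F)}+\text{terms containing }DF\text{ or }[F,F]
\ee
for which it holds exactly. Each order in derivatives and commutators has coefficients that are analytic functions of $F$. The same $\cL$ serves for all $p$, $k$, $m$ and $\theta$. There is one such Lagrangian for every choice of the shift-invariant terms, as Cornalba's picture suggests. Throughout, an equality of actions means equality order by order in the number of fluctuations and derivatives, with each order exact in $\theta$. We work with the bosonic fields in flat space.

The main difficulty is that Seiberg-Witten maps in different directions do not commute \cite{AK}. We show that their commutator can be cancelled by covariant corrections, of the kind anticipated in \cite{Terashima}. The corrected maps, constant shifts of $F$ and rotations then generate an exact $o(D)\oplus o(D)$ algebra, whose invariants are the Lagrangians we want. The recursive method is borrowed from Fedosov's work on deformation quantization \cite{Fedosov}.

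The next section gives the prescription at finite $\theta$, and section 3 applies it to the symmetrized trace. Section 4 establishes two facts about field redefinitions, which are used in section 5 to construct the corrected action. Non-BPS branes are treated in section 6, and we conclude in section 7.

\section{The prescription at finite $\theta$}

We set $2\pi\alpha'=1$, so that the tensions obey $T_{p+2}=T_p/2\pi$. The gauge field and the scalars are collected into $X_a$, $a=1,\dots,D$, with $X_\mu=A_\mu-i\partial_\mu$ along the branes. For superstrings $D=10$. Indices are contracted with $\delta_{ab}$, and Lorentzian signature is obtained by giving the time components a factor of $i$. We write
\be
D_a\Phi=i[X_a,\Phi],\qquad F_{ab}=i[X_a,X_b],\qquad S=-T_p\int d^{p+1}x\,\Tr\cL .
\ee
By T-duality $\cL$ is the same for all $p$. The flat space action of \cite{Myers} is the first term of \eqref{intro}, where Sym averages over the orderings of the $F_{ab}$. We also carry along an adjoint scalar $T$. It is zero for BPS branes and will be the tachyon in section 6.

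Since the size of the matrices is arbitrary, we regard $X_a$ and $T$ as generators of a free algebra $\cF$. The \emph{degree} of a monomial is its number of $X$'s. Series are formal in the degree, and all our operators preserve the number of $T$'s. Lagrangians lie in the subalgebra $\cA$ generated by $F_{ab}$, $T$ and their covariant derivatives. We denote by $\cA_0$ the subalgebra generated by the same elements with the undifferentiated $F_{ab}$ left out. It contains $[F_{ab},F_{cd}]=-i[D_a,D_b]F_{cd}$.

By the Poincar\'e-Birkhoff-Witt (PBW) theorem, symmetrized products of a basis of the free Lie algebra form a basis of $\cF$. Separating the $X_a$ and the $F_{ab}$ from the other Lie elements gives the decompositions of vector spaces
\be\label{pbw}
\cF=\C[X]\otimes\cA,\qquad \cA=\C[F]\otimes\cA_0 .
\ee
The translations $p_a=\partial/\partial X_a$ act on the factor $\C[X]$, so $\cA$ is their common kernel.

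For an antisymmetric matrix $b$, let $\Delta_b$ be the derivation of $\cA$ that commutes with $D_a$ and has $\Delta_bF_{ac}=b_{ac}$, $\Delta_bT=0$. It is realized by adding to $X_a$ operators $y_a$ that commute with the fields and obey $i[y_a,y_c]=b_{ac}$. It acts as a derivative on the factor $\C[F]$, so $\cA_0$ consists of the shift-invariant Lagrangians. We also write $\widehat\Lambda$ for the automorphism $X\mapsto\Lambda X$, and $H_M$ for the derivation $X\mapsto MX$. Finally, $\cL^\beta$ denotes the expansion of $\cL$ about the constant background $F=\beta$.

The passage from D$_p$-branes to D$_{p+2k}$-branes has two steps.
\begin{itemize}
\item Choose $2k$ transverse directions $\dm$ and operators with $[y_\dm,y_\dn]=i\theta_{\dm\dn}$, where $\theta$ is real and invertible. Take $m$ copies of this fuzzy plane and write
\be\label{ansatz}
X_\dm=y_\dm-\theta_{\dm\dn}\hat A_\dn .
\ee
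Operators become $m\times m$ matrix functions of $y$, multiplied with the Moyal product, and
\be
\Tr=\frac{1}{(2\pi)^k|\Pf\theta|}\int d^{2k}y\;\tr .
\ee
Thus $N$ is infinite, with a fixed number of D$_p$-branes per unit volume. Let $\Lambda$ equal $-\theta$ on the plane and the identity on the other directions, and extend $\theta$ by zero. Then \eqref{ansatz} gives $D=\Lambda\hat D$ and $F=-\theta+\Lambda\hat F\Lambda^T$. Hence $\cL$ becomes $\widehat\Lambda\cL^{-\theta}$, evaluated on the non-commutative fields.

\item Express these fields through ordinary $U(m)$ fields by the Seiberg-Witten flow along $t\theta$, $0\le t\le1$:
\be\label{flow}
\partial_t\hat A_a=\tfrac14\theta^{kl}\{\hat A_k,\partial_l\hat A_a+\hat F_{la}\},\qquad \partial_t\hat T=\tau\hat T .
\ee
Here $\tau\Phi=\frac14\theta^{kl}\{\hat A_k,(\partial_l+\hat D_l)\Phi\}$, braces are anticommutators, and the remaining scalars are included among the $\hat A_a$.
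\end{itemize}

The second step acts on Lagrangians in a simple way. Put $\sigma_\theta=\partial_t-\tau$ and omit the hats. Then $\sigma_\theta T=0$ and
\begin{subequations}\label{sigma}
\begin{align}
\sigma_\theta F_{ab}&=\tfrac12\theta^{kl}\{F_{ak},F_{lb}\},\label{s1}\\
\sigma_\theta(D_a\Phi)&=D_a\sigma_\theta\Phi+\tfrac12\theta^{kl}\{F_{ak},D_l\Phi\},\label{s2}\\
\sigma_\theta(\Phi\Psi)&=(\sigma_\theta\Phi)\Psi+\Phi\,\sigma_\theta\Psi+\tfrac i2\theta^{kl}D_k\Phi\,D_l\Psi .\label{s3}
\end{align}
\end{subequations}
The first two are (5.9) and (5.8) of \cite{Terashima}, whose gauge field has the opposite sign. For the third, $[A_k,\Phi]=-i(D_k-\partial_k)\Phi$ gives
\[
\tau(\Phi\Psi)-(\tau\Phi)\Psi-\Phi\,\tau\Psi=-\tfrac i2\theta^{kl}\left(D_k\Phi D_l\Psi-\partial_k\Phi\,\partial_l\Psi\right),
\]
and the last term cancels the variation of the Moyal product. An integration by parts gives $\int\tr\tau\Phi=\frac12\theta^{kl}\int\tr F_{kl}\Phi$. Therefore
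\be\label{W}
\partial_t\int\tr\Phi=\int\tr W_\theta\Phi,\qquad W_\theta=\sigma_\theta+\tfrac14\theta^{kl}\{F_{kl},\,\cdot\,\}.
\ee

The operator $W_\theta$ has degree two and can be defined on all of $\cF$. Let $\tau'=\frac14\theta^{kl}\{X_k,D_l\,\cdot\,\}$, and let $\zeta_\theta$ be the derivation that agrees with $\tau'$ on $X_a$ and $T$. Then $\zeta_\theta-\tau'$ vanishes on the generators and obeys \eqref{s3}, from which \eqref{s1} and \eqref{s2} follow. It therefore extends $\sigma_\theta$, and
\be\label{Wfree}
W_\theta=\zeta_\theta-\tfrac14\theta^{kl}D_l\{X_k,\,\cdot\,\}.
\ee
By \eqref{s3}, the commutator $[p_a,\sigma_\theta]$ is a derivation. It vanishes on the generators, so $W_\theta$ commutes with translations.

Integrating \eqref{W} from $t=0$ to $t=1$, the D$_p$-brane action becomes
\be\label{Sp}
S=-T_{p+2k}\int d^{p+1}x\,d^{2k}y\;\tr\Big(|\Pf\theta|^{-1}\,e^{W_\theta}\widehat\Lambda\,\cL^{-\theta}\Big).
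\ee
We drop total derivatives and compare constant terms per unit volume. The D$_p$-brane charge fixes the flux on the plane to be $B=-\theta^{-1}$. So the question is whether the bracket in \eqref{Sp} equals $\cL^B$ after a field redefinition.

\section{Symmetrized trace DBI theory}

For the symmetrized trace the answer is no. It is enough to take $p=0$, $k=1$, $m=2$ and compare frequencies of small oscillations, which field redefinitions do not change.

Consider the background $F_{12}={\rm diag}(f_1,f_2)$ and an off-diagonal fluctuation $w$ of $X_3$. The reflection $X_3\to-X_3$ prevents it from mixing with other fields. As in \cite{HT}, the symmetrized trace of $f^n$ with two off-diagonal factors replaces $f^n$ by
\[
\frac1{n+1}\sum_{j=0}^nf_1^jf_2^{n-j}=\langle f^n\rangle,
\]
where $\langle\cdot\rangle$ is the average over the interval between $f_1$ and $f_2$. Expanding the determinant, the quadratic Lagrangian is proportional to
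\be
\big\langle(1+f^2)^{1/2}\big\rangle|\dot w|^2-\big\langle(1+f^2)^{-1/2}\big\rangle|D_\dm w|^2 .
\ee
The operator $-D_\dm D_\dm$ has eigenvalues $(2n+1)|f_1-f_2|$, so
\be\label{mu}
\omega_n^2=(2n+1)\,\mu(f_1,f_2),\qquad
\mu(f_1,f_2)=|f_1-f_2|\,\frac{\langle(1+f^2)^{-1/2}\rangle}{\langle(1+f^2)^{1/2}\rangle}.
\ee

This formula applies in both descriptions. Two fuzzy planes of D$_0$-branes with parameters $\theta_1,\theta_2>0$ give $\mu(\theta_1,\theta_2)$. Two D$_2$-branes with the same charges give $\mu(1/\theta_1,1/\theta_2)$. Put $1/\theta_{1,2}=\tan(\varphi\pm\alpha/2)$. In the variable $\arctan f$, the function $\mu$ is $|\int\sec^2\int\sec/\int\sec^3|$, and its expansion gives
\be
\mu_{{\rm D}2}=|\alpha|\Big(1-\frac{\alpha^2}{6}\tan^2\varphi+\dots\Big),\qquad
\mu_{{\rm D}0}=|\alpha|\Big(1-\frac{\alpha^2}{6}\cot^2\varphi+\dots\Big).
\ee
The spectra disagree at third order in the difference of the fluxes. The disagreement survives the limit of \cite{AG}. For $\theta_j\to0$ with $r=\theta_1/\theta_2$ fixed, \eqref{mu} gives
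\be
\frac{\mu_{{\rm D}2}}{\mu_{{\rm D}0}}\longrightarrow\frac{2r\ln r}{r^2-1},
\ee
which is less than one for $r\neq1$.

It is known that the symmetrized trace misses the string spectrum from order $F^6$ on \cite{HT,DST}. Here we see that its D$_0$ and D$_2$ versions also contradict each other. Corrections are therefore necessary.

\section{Field redefinitions}

We need a class of operators whose only effect on an action is a change of variables. Let $\cA'$ be the $T$-independent part of $\cA$, and let $\cD$ consist of the operators
\be
P\Phi=\sum u\,(D_{a_1}\cdots D_{a_n}\Phi)\,w,\qquad u,w\in\cA' .
\ee
Integration by parts gives $\int\tr P\Phi=\int\tr P^\flat\Phi$, where $P^\flat=\sum(-1)^nD_{a_n}\cdots D_{a_1}(wu)$. Let $\cD_0$ be the subspace with $P^\flat=0$. A \emph{covariant variation} is a derivation $\xi$ with $\xi X_a=v_a\in\cA'$ and $\xi T=QT$, $Q\in\cD$. We define
\be
\hh=\{\,\xi+P:\ P\in\cD_0,\ \text{even degree}\,\}
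\ee
as a space of operators on $\cA$, with series in the degree allowed. On an integrated trace, $\xi+P$ acts as $\xi$. Hence the exponentials of elements of degree at least four act as local, invertible, gauge covariant field redefinitions. We call the group they generate $\cH$.

Two remarks will be useful. Call $\Phi\mapsto\sum_ju_j\Phi w_j$ a \emph{multiplication operator} when $u_j,w_j$ are any polynomials in $X$. It is determined by its value on $T$, and we extend $\flat$ by $P^\flat=\sum_jw_ju_j$.

First, apply PBW to the Lie algebra of left and right multiplications, using left multiplication by $X_a$ and the $D_a$ as the elements of degree one. This shows that the multiplication operators form the space $\C[X]\otimes\cA'\otimes\cA'\otimes\C[D]$. Those that commute with translations are therefore
\be\label{Dform}
\cD=\cA'\otimes\cA'\otimes\C[D].
\ee

Second, a multiplication operator $P$ that is a derivation of $\cA$ is inner. Indeed $P1=0$, and the Leibniz rule on $T^2$ reads $\sum_j[u_j,T][T,w_j]=0$. The words with $X$'s on both sides of $TT$ show that the part of $\sum_j u_j\otimes w_j$ with both factors non-constant vanishes. Together with $P1=0$ this gives $P=[\phi,\cdot\,]$.

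\begin{lemma}\label{L1}
The space $\hh$ is a Lie algebra, preserved by commutators with $\Delta_b$, $H_M$ and $W_\theta$. Moreover $[W_\theta,W_{\theta'}]\in\hh$, and
\be\label{alg}
\begin{gathered}
{}[\Delta_b,W_\theta]=H_{b\theta}-\tfrac12\tr(b\theta),\qquad [H_M,H_{M'}]=-H_{[M,M']},\\
[H_M,W_\theta]=W_{M^T\theta+\theta M},\qquad [H_M,\Delta_b]=-\Delta_{Mb+bM^T}.
\end{gathered}
\ee
\end{lemma}

\begin{proof}
The statements about $H_M$ express $GL(D)$ covariance. By \eqref{s3}, $[\Delta_b,\sigma_\theta]$ is a derivation, and by \eqref{s1} and \eqref{s2} it equals $H_{b\theta}$. The second term of $W_\theta$ contributes $-\frac12\tr(b\theta)$. Next, $[\Delta_b,\xi]$ is the covariant variation with data $\Delta_bv_a$ and $[\Delta_b,Q]$, while $[\Delta_b,P]^\flat=\Delta_bP^\flat$. So $\Delta_b$ preserves $\hh$.

For the remaining claims, consider operators $R=\zeta+P$ on $\cF$. Here $\zeta$ is any derivation that preserves the number of $T$'s, and $P$ is a multiplication operator with $P^\flat=0$. They form a Lie algebra, because $[\zeta,P]^\flat=\zeta P^\flat$, and because $P^\flat=0$ implies $(PP')^\flat=0$. This algebra contains $\hh$ and, by \eqref{Wfree}, the $W_\theta$. All of these commute with translations. The degree zero part of $\hh$ only counts $T$'s and is central. It therefore suffices to show that a translation invariant $R$ of even degree $n\ge4$ lies in $\hh$.

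The operator $[p_a,\zeta]=-[p_a,P]$ is both a derivation and a multiplication operator. Hence it equals $[\phi_a,\cdot\,]$, with $\phi_a$ of degree $n-1$. The element $p_a\phi_b-p_b\phi_a$ is central and has degree $n-2>0$, so it vanishes. By \eqref{pbw} and the Poincar\'e lemma, $\phi_a=p_a\phi$ for some $\phi$. Now subtract $[\phi,\cdot\,]$ from $\zeta$ and add it to $P$. Both then commute with translations. By \eqref{pbw} and \eqref{Dform}, $\zeta$ is a covariant variation and $P\in\cD_0$.
\end{proof}

We next ask when equations of the form $\Delta_bu=\omega(b)$ can be solved. A $j$-cochain is an alternating function of $j$ antisymmetric matrices, linear in each, and
\be
(\delta\omega)(b_0,\dots,b_j)=\sum_i(-1)^i\Delta_{b_i}\,\omega(b_0,\dots,\widehat{b_i},\dots,b_j).
\ee
On operators $\Delta_b$ acts by commutator. The map $\delta$ lowers the degree by two. On a space $\C[F]\otimes M$, with $\Delta_b$ acting only on the first factor, $\delta$ is the exterior derivative on polynomial forms. Every closed $j$-cochain with $j\geq1$ is then exact, and we call such a space acyclic. By \eqref{pbw}, $\cA$ and $\cA'$ are acyclic.

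\begin{lemma}\label{L2}
For $j\ge1$, a closed $\hh$-valued $j$-cochain of degree other than four is exact. In degree four there is a $GL(D)$ covariant linear map $\kappa$ from closed $j$-cochains to $\C$-valued $(j+2)$-cochains. For $j\ge1$ its kernel consists of the exact cochains, and for $j=0$ it is onto.
\end{lemma}

\begin{proof}
The space $\cD$ is acyclic. Indeed \eqref{Dform} contains two copies of $\C[F]$, and $\Delta_b$ shifts the sum of their variables but not the difference. The map $P\mapsto P^\flat$ commutes with $\Delta_b$ and is split by left multiplication. So $\cD_0$ is a direct summand of $\cD$ and is acyclic too. Hence the space $\tilde\hh$ of triples $(v_a,Q,P)$ of even degree is acyclic.

Suppose a triple acts as zero on $\cA$. Then $P$ is a derivation, so $P=-[\phi,\cdot\,]$. Since $P\in\cD$, the $p_a\phi$ are constants, and since $\phi$ has even degree, $\phi\in\cA'$. The covariant variation $\xi-[\phi,\cdot\,]$ annihilates $T$ and $D_aT$. Its $Q$ therefore vanishes, and its $v_a$ are constants of odd degree, hence zero. This gives an exact sequence, compatible with $\Delta_b$,
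\be\label{seq}
0\longrightarrow\C\longrightarrow\cA'_{\rm even}\longrightarrow\tilde\hh\longrightarrow\hh\longrightarrow0 .
\ee
The two middle terms are acyclic. The composition $\kappa$ of the two connecting maps is thus an isomorphism $H^j(\hh)\to H^{j+2}(\C)$ for $j\ge1$, and is onto for $j=0$. It lowers the degree by four, $\C$ has degree zero, and $\delta$ vanishes on $\C$.
\end{proof}

\section{Corrected DBI theory}

We construct the action in three steps. First we correct the Seiberg-Witten operator, then we find the invariant Lagrangians near $F=0$, and finally we extend them to finite $F$.

All choices below are made in finite-dimensional spaces, to solve linear equations. By averaging, we take them to respect $O(D)$ and Hermitian conjugation. In the first two steps we also respect charge conjugation. This is the map $X\to-X$ combined with reversal of products, and it reverses the signs of $F$, $\Delta_b$ and $W_b$.

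\subsection*{The symmetry algebra}

We claim that there is an $h_b\in\hh$, linear in $b$ and with terms of degree $6,10,\dots$, such that
\be\label{K}
K_b=\Delta_b-W_b+h_b\qquad\text{obeys}\qquad[K_b,K_c]=-H_{[b,c]} .
\ee
Let $\Omega(b,c)=[K_b,K_c]+H_{[b,c]}$. By Lemma \ref{L1} it takes values in $\hh$. For $h=0$ it equals $[W_b,W_c]$ and has degree four. Rotational covariance gives $[H_b,K_c]=-K_{[b,c]}$, so the Jacobi identity implies
\be\label{bianchi}
[K_a,\Omega(b,c)]+\text{cyclic}=K_{[[b,c],a]}+\text{cyclic}=0 .
\ee
Suppose that $\Omega$ begins in degree $n$. The lowest part of \eqref{bianchi} is $\delta\Omega_n=0$. For $n>4$, Lemma \ref{L2} shows that $\Omega_n$ is exact.

For $n=4$ the obstruction $\kappa(\Omega_4)$ is an $O(D)$ invariant alternating function of four antisymmetric matrices. Such a function is obtained by antisymmetrizing $\tr(b_1b_2)\,\tr(b_3b_4)$ and $\tr(b_1b_2b_3b_4)$. Both give zero by cyclicity of the trace, so $\Omega_4$ is exact as well.

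In either case write $\Omega_n=-\delta h_{n+2}$ and add $h_{n+2}$ to $K$. This removes $\Omega_n$ and otherwise changes $\Omega$ only in degrees $n+4,n+8,\dots$. Induction proves \eqref{K}. The operators $K_b\pm H_b$ now generate $o(D)\oplus o(D)$. In particular
\be\label{J}
J_b=K_b+H_b,\qquad [J_b,J_c]=-2J_{[b,c]} .
\ee

\subsection*{Invariant Lagrangians}

Call an $O(D)$ invariant Hermitian series $\ell\in\cA_0$ a \emph{seed}. For every seed there is a unique $O(D)$ invariant $L$ such that
\be\label{KL}
K_bL=0,\qquad L|_{F=0}=\ell ,
\ee
where $F$ is set to zero in the factor $\C[F]$ of \eqref{pbw}.

To see this, suppose that $L$ has been found below degree $n+2$, so that $E_b=K_bL$ begins in degree $n$. By \eqref{K} and rotational invariance, $K_bE_c-K_cE_b=0$. Thus the degree $n$ part of $E$ is closed. Since $\cA$ is acyclic, this part can be written as $-\Delta_bL_{n+2}$. The solution $L_{n+2}$ is unique up to an element of $\cA_0$, which the seed fixes.

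Since $L$ is $O(D)$ invariant, $\widehat\Lambda L$ depends on $\Lambda$ only through $\gamma=\Lambda^T\Lambda$. We denote it by $L_\gamma$. It is $L$ with its indices contracted by $\gamma$.

\subsection*{Finite field strength}

So far $L$ is a formal series about $F=0$, whereas \eqref{Sp} compares the backgrounds $-\theta$ and $-\theta^{-1}$. We therefore need coefficients that are functions of $F$. Let $U$ be the set of complex antisymmetric $\beta$ with $\det(1+t\beta)\ne0$ for $0\le t\le1$. It is open and star-shaped, and contains all magnetic backgrounds. On $U$ we introduce the open string parameters
\be\label{open}
\Pi=(1+\beta)^{-1}=\gamma-\vartheta,\qquad \rho=\sqrt{\det(1+\beta)},
\ee
with $\gamma$ symmetric and $\vartheta$ antisymmetric. Note that $\gamma=\Pi^T\Pi$. Define
\be
g(\beta)=\rho\,e^{W_\vartheta}\,\widehat\Pi,\qquad e=\Pi\,d\beta\,\Pi^T .
\ee
Using $d\Pi=-\Pi\,d\beta\,\Pi$ and $\Pi+\Pi^T=2\gamma$, one finds $de(b,c)=-2[e(b),e(c)]$. Together with \eqref{J}, this shows that the connection $d-J_e$ on $U$ is flat. It annihilates the constant section $L$. Hence $\nabla=g(d-J_e)g^{-1}$ is flat and annihilates $gL=\rho\,e^{W_\vartheta}L_\gamma$.

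To compute $\nabla$, write $b=d\beta$, and let $\simeq$ denote equality up to elements of $\hh$ of degree at least four. From \eqref{open},
\[
d\ln\rho=-\tfrac12\tr(b\vartheta),\qquad d\vartheta=\gamma b\gamma+\vartheta b\vartheta,\qquad (d\widehat\Pi)\widehat\Pi^{-1}=-H_{b\Pi}.
\]
By covariance, $\widehat\Pi J_e\widehat\Pi^{-1}\simeq\Delta_b+H_{b\gamma}-W_{\gamma b\gamma}$. Adding these contributions gives
\be
e^{-W_\vartheta}\big(dg\,g^{-1}+gJ_eg^{-1}\big)e^{W_\vartheta}
\simeq\Delta_b+H_{b\vartheta}-\tfrac12\tr(b\vartheta)+W_{\vartheta b\vartheta}.
\ee
By Lemma \ref{L1}, the right hand side is $\simeq e^{-W_\vartheta}\Delta_be^{W_\vartheta}$. Therefore
\be
\nabla=d-\Delta_{d\beta}-\Gamma,\qquad \Gamma=\Gamma_4+\Gamma_6+\dots,
\ee
where $\Gamma$ is a holomorphic $\hh$-valued one-form. We regard $j$-forms on $U$ as families of $j$-cochains. Flatness then reads
\be\label{flat}
d\Gamma=\delta\Gamma+\Gamma\wedge\Gamma .
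\ee

We now remove $\Gamma$ by a field redefinition. Conjugating $\nabla$ by $e^u$ changes $\Gamma$ by $du-\delta u$, plus commutators of higher degree.

The lowest parts of \eqref{flat} are $\delta\Gamma_4=0$ and $d\Gamma_4=\delta\Gamma_6$. The map $\kappa$ commutes with $d$, because it is built from constant linear lifts in \eqref{seq} and two applications of $\delta$, which anticommutes with $d$. Hence the three-form $\kappa(\Gamma_4)$ is closed. Radial integration on $U$ gives $\kappa(\Gamma_4)=-d\nu$, with $\nu(0)=0$. By Lemma \ref{L2} there is a $u_4$, linear in $\nu$, with $\delta u_4=0$ and $\kappa(u_4)=\nu$. After conjugation by $e^{u_4}$ we have $\kappa(\Gamma_4)=0$.

From here on there is no obstruction. If $\Gamma$ begins in degree $n$, then $\delta\Gamma_n=0$ by \eqref{flat}, and $\Gamma_n=\delta u_{n+2}$ by Lemma \ref{L2}. Conjugation by $e^{u_{n+2}}$ removes it. The product of these transformations is a holomorphic $\cU(\beta)\in\cH$, independent of the seed, with $\cU\nabla\cU^{-1}=d-\Delta_{d\beta}$.

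We finally define
\be\label{Lbeta}
\cL^\beta=\cU(\beta)\,\rho\,e^{W_\vartheta}L_\gamma,\qquad\text{so that}\qquad d\cL^\beta=\Delta_{d\beta}\cL^\beta .
\ee
Expand $\cL^\beta$ according to \eqref{pbw}, with $u$ running over the PBW basis of $\cA_0$. The second equation in \eqref{Lbeta} says that each coefficient depends only on $\beta+F$. Hence the $\cL^\beta$ are the Taylor expansions of a single Lagrangian,
\be\label{Lfinal}
\cL=\Sym\sum_u\phi_u(F)\,u ,
\ee
with $\phi_u$ holomorphic on $U$. The function $\phi_1(\beta)$ is the constant term of \eqref{Lbeta}. If the seed begins with $1$, this is $\rho$, so $\cL$ has the form \eqref{intro}.

\subsection*{The D$_{p+2k}$-brane action}

\begin{theorem}
For every seed $\ell$, the Lagrangian \eqref{Lfinal} has the following property. For every $p$, $k$ and real invertible $\theta$ there is a $\cV\in\cH$ such that
\be\label{main}
|\Pf\theta|^{-1}\,e^{W_\theta}\widehat\Lambda\,\cL^{-\theta}=\cV\,\cL^{B},\qquad B=-\theta^{-1}.
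\ee
Hence, for every $m$, the action of D$_p$-branes on $m$ fuzzy $2k$-planes equals the action of $m$ D$_{p+2k}$-branes with flux $B$, to all orders in fluctuations and derivatives. The fields are related by the Seiberg-Witten map and a covariant redefinition. The Lagrangian is linear in $\ell$, and its expansion about $F=0$ has the same lowest term as $\ell$.
\end{theorem}

\begin{proof}
Put $\beta=-\theta$ in \eqref{Lbeta}. By Lemma \ref{L1}, the operators $\widehat\Lambda$ and $e^{W_\theta}$ normalize $\cH$, and $e^{W_\theta}e^{W_{\theta'}}\in\cH\,e^{W_{\theta+\theta'}}$. Thus, up to an element of $\cH$,
\be
e^{W_\theta}\widehat\Lambda\,\cL^\beta=\rho(\beta)\,e^{W_{\vartheta'}}L_{\gamma'},\qquad
\gamma'-\vartheta'=\Lambda^T\Pi(\beta)\Lambda-\theta .
\ee
Off the plane the last matrix is the identity. On the plane $\Lambda=\beta$, and it equals
\[
-\beta(1+\beta)^{-1}\beta+\beta=(1+\beta^{-1})^{-1}=\Pi(B).
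\]
So $\gamma'$ and $\vartheta'$ are the open string parameters of $B$. Also $\rho(\beta)=|\Pf\theta|\,\rho(B)$. Comparison with \eqref{Lbeta} at $\beta=B$ proves \eqref{main}, and \eqref{Sp} turns it into the equality of actions.

Linearity follows from \eqref{KL} and \eqref{Lbeta}. The recursion for $L$ and the operator $\cU(0)$ only add terms of higher degree, which gives the last statement.
\end{proof}

For superstrings we should also check that the seed can be chosen to leave the symmetrized trace unchanged through $F^4$, where it is correct \cite{Tseytlin}. Since $u_4(0)=0$, the operator $\cU(0)-1$ begins in degree at least six. Acting on the constant term it gives total derivatives. For $\ell=1$, the series $\cL^0$ and $L=1+\frac14F_{ab}F_{ab}+L_8+\dots$ therefore define the same action through degree eight.

Subtract the symmetrized quartic DBI term from $L_8$. The remainder has at most two factors from $\C[F]$. Every Lie element of degree at least three is a sum of covariant derivatives. Integration by parts therefore reduces the remainder to an element $\ell_8\in\cA_0$ and symmetrized cubic terms $F\,DF\,DF$. The latter are odd under charge conjugation, while $L$ is even. After averaging over the symmetries they drop out, and $\ell_8$ is a seed. The choice $\ell=1-\ell_8$ then gives the action of \cite{Myers} through $F^4$, with corrections only at higher order.

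\section{Non-BPS DBI action}

On non-BPS branes the field $T$ is the tachyon. The preceding sections allow the seed to depend on it, so the Theorem applies without change, order by order in $T$. We may take
\be
\ell=\Sym\Big(V(T)+\sum_{n\geq1}f_n(T)\,(D_aTD_aT)^n\Big)
\ee
with arbitrary power series $V$ and $f_n$. Since $D_a$ includes the commutators with the transverse scalars, this contains the flat space tachyon terms considered in \cite{AG}. Any further shift-invariant terms can be added. Each choice gives an action for which non-BPS D$_p$-branes are exactly $m$ non-BPS D$_{p+2k}$-branes. The relation thus places no condition on the potential.

To identify the result, take $m=1$ and switch off the fluctuations of $X_a$ about the flux $B$. The $v_a$ then vanish, and $\cU(B)$ acts as a linear redefinition of $T$ by higher derivatives. By \eqref{W} and \eqref{Lbeta}, the action in the redefined variable is
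\be
S=-\tilde T_{p+2k}\int d^{p+1}x\,d^{2k}y\;\rho(B)\,\ell_{\gamma}(T)_* ,
\ee
where $\tilde T_{p+2k}$ is the non-BPS tension. The metric $\gamma$ and the Moyal product are those given by \eqref{open} at $\beta=B$.

Now choose $\ell=\Sym V(T)\sqrt{1+D_aTD_aT}$. The corrections from the Moyal product all contain second or higher derivatives of $T$. Without them the integrand is
\be
V(T)\,\rho(B)\sqrt{1+\gamma^{ab}\partial_aT\partial_bT}
=V(T)\sqrt{\det\left(\delta_{ab}+B_{ab}+\partial_aT\partial_bT\right)} .
\ee
This is the tachyon DBI action of \cite{Garousi,Bergshoeff}. We have therefore obtained a non-abelian completion of it that satisfies \eqref{main} to all orders.

\section{Conclusion}

We have shown that the symmetrized trace does not identify $mN$ D$_p$-branes with $m$ D$_{p+2}$-branes, and that it can be corrected so that it does. The corrected relation needs neither small $\theta$ nor the replacement of commutators by Poisson brackets. It holds for every $m$ and $k$, for BPS and non-BPS branes, and to all orders in the derivative expansion. Every shift-invariant term can occur as the leading term of such a correction. Once the transformation law \eqref{K} is fixed, the seed determines all other terms of the Lagrangian.

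The same algebra contains the Lorentz transformations that mix a brane direction with a transverse one. If $b$ has only components $b_{\mu I}$, the Moyal product of fields independent of $x^I$ is undeformed, so \eqref{flow} is an ordinary variation of the fields. The shift $\Delta_b$ is $X_I\to X_I+b_{\mu I}x^\mu$. Then \eqref{KL} states that the action is invariant under a nonlinear rotation or boost, for any $p$ and $N$. Actions with this symmetry were studied for D$_0$-branes in \cite{Brecher}.

Several questions remain. We have not addressed the convergence of the derivative expansion, nor shown that other transformation laws give no further actions. The seed that describes the superstring has to be supplied by other means, such as the amplitudes used in \cite{Jejjala}. We have also not treated Chern-Simons couplings or curved backgrounds. There the Lagrangian depends on $X$ explicitly, and the algebra $\cA$ would have to be enlarged.

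\end{document}
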